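\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\PS}{\boldsymbol{\varPsi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Minimax Bounds for Sparse and Low-Rank Matrices under Nested Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahmani and Romberg showed that two successive convex programs estimate a low-rank and row-wise sparse matrix from nested measurements at nearly the minimax rate. We give a short, self-contained proof of their accuracy guarantee. One argument covers both programs: we test the error against its leading part, and observe that this linear test does not increase when the rest of the error is replaced by a single low-rank or row-wise sparse matrix. No decomposition of that remainder into blocks or convex combinations is needed, and the noise enters only through its Euclidean norm. The proof works whenever the restricted isometry constants of orders $2r$ and $2k$ are below $1/\sqrt2$, which is less than the original proof requires. We also derive the accompanying minimax lower bound from rounding and the Cauchy--Schwarz inequality, without packing sets or Fano's inequality.
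\end{abstract}

\section{Introduction}

This paper concerns the recovery of a matrix $\mb X^\star$ that has both small rank and few nonzero rows from the data
\begin{equation}\label{eq:model}
\mb y=\mc A(\mb X^\star)+\mb z,
\end{equation}
with $\mc A$ linear and $\mb z$ Gaussian. Bahmani and Romberg \cite{BR} considered operators $\mc A$ that compress twice, first using the sparsity and then using the rank. Their estimator undoes the two compressions in reverse order. Their main theorem bounds its error uniformly over all targets, and a second theorem shows that no estimator can improve on this by more than logarithmic factors.

We prove both theorems from first principles. The difficulty in the upper bound is that a restricted isometry controls only structured matrices, while the error of a convex program need not be structured. The usual remedy is to decompose the error into many structured pieces. We look instead at a single linear functional of the error. To bound it from below, one well-chosen structured matrix suffices, and the proof reduces to the chain of inequalities \eqref{eq:chain}.

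\subsection{Notation}

We keep the symbols of \cite{BR}. Thus $a\vee b=\max\{a,b\}$, and $\norm{\cdot}_F$, $\norm{\cdot}_*$, and $\norm{\cdot}_{1,2}$ stand for the Frobenius norm, the sum of the singular values, and the sum of the Euclidean norms of the rows. Matrices are real and carry the entrywise inner product $\ip{\cdot}{\cdot}$. A vector is regarded as a matrix with one column when convenient. Logarithms are natural.

\subsection{Problem setup}

Fix integers $1\le r\le k\le p_1$ and $p_2\ge r$. The target lies in the set $\mbb X_{k,r}$ of $p_1\times p_2$ matrices with at most $k$ nonzero rows and rank at most $r$. The noise is $\mb z\sim\mathsf N(\mb 0,\sigma^2\mb I_n)$ with $\sigma>0$. The operator $\mc A$ is called \emph{nested} if
\begin{equation}\label{eq:nested}
\mc A(\mb X)=\mc W(\PS\mb X)
\end{equation}
for a matrix $\PS\in\mbb R^{m\times p_1}$ and a linear map $\mc W:\mbb R^{m\times p_2}\to\mbb R^n$. We abbreviate
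\[
R=r\,(m\vee p_2).
\]

The \emph{restricted isometry constant} of a linear map $\mc L$ over a set of matrices is the least $\delta\ge0$ such that
\begin{equation}\label{eq:rip}
\bigl|\,\norm{\mc L(\mb X)}_F^2-\norm{\mb X}_F^2\,\bigr|\le\delta\norm{\mb X}_F^2
\end{equation}
on that set. We write $\delta_{\bullet,s}(\mc W)$ for the constant of $\mc W$ over matrices of rank at most $s$, and $\delta_{s,\bullet}(\PS)$ for that of $\mb X\mapsto\PS\mb X$ over matrices with at most $s$ nonzero rows. Both are nondecreasing in $s$.

For the lower bound $\mc A$ need not be nested. The only hypothesis there is that, for some $\gamma_{k,r}>0$,
\begin{equation}\label{eq:bounded}
\norm{\mc A(\mb X)}_2^2\le\gamma_{k,r}\norm{\mb X}_F^2\qquad\text{for all }\mb X\in\mbb X_{k,r}.
\end{equation}

\subsection{Contributions}

The two rates below are those of \cite{BR}. Our contribution is their proofs.

\begin{itemize}
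\item \textbf{Minimax upper bound:}
\begin{quote}\itshape
If $n=\mathsf O(R)$ and both $\delta_{\bullet,2r}(\mc W)$ and $\delta_{2k,\bullet}(\PS)$ are below $1/\sqrt2$, then with high probability the two-stage estimator has error at most $C\sigma\sqrt R$ for all targets at once.
\end{quote}
The proof uses the singular value decomposition, reflections, and a Chernoff bound for $\norm{\mb z}_2^2$. It quotes no recovery theorem, no perturbation inequality for singular values, and no random matrix estimate.

\item \textbf{Minimax lower bound:}
\begin{quote}\itshape
Under \eqref{eq:bounded}, every estimator has a target at which, with probability above $\frac12$, its error is at least $\frac{\sigma}{32}\bigl(k\log\frac{p_1}{k}+r(k\vee p_2)\bigr)^{1/2}\gamma_{k,r}^{-1/2}$.
\end{quote}
All the terms of this rate come from one lemma about an explicit family of integer matrices.
\end{itemize}

\subsection{Related work}

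Nested measurements get around the limitations of mixed convex penalties found in \cite{OJFEH}; see \cite{FGJR} for later work on such designs. In \cite{BR}, the first stage is analyzed along the lines of \cite{CP}. The error is projected onto a tangent space, the remainder is cut into blocks of rank $2r$, and all cross terms are estimated. The noise is handled by a bound on the spectral norm of $\mc W^*(\mb z)$, proved in \cite{CP} by a covering argument. The second stage is referred to \cite{EM}, where another block decomposition is carried out. Cutting into blocks is also the textbook method \cite{Candes}, \cite[Chapter 6]{FR}. From those sources we take the idea of testing the error against its leading part.

The work closest to ours is that of Cai and Zhang \cite{CZ}. They obtained the threshold $1/\sqrt2$ for sparse vectors and low-rank matrices, and it cannot be raised for those problems \cite{DG,CZ}. Block-sparse versions appear in \cite{TG,CL}, and an extension to penalized estimators in \cite{Zhang}. In particular, the inequality in our Lemma~\ref{lem:stable} is known, and its constant is that of \cite{CZ}. One can obtain Theorem~\ref{thm:upper} by composing these results and treating Gaussian noise as bounded noise, as in \cite[Proposition 2.1]{CZ}. This is the shortest route through the literature that we know, but the work then lies in the quoted results. The argument of \cite{CZ} represents the tail of the error, by induction, as a convex combination of sparse vectors. It then applies a quadratic identity to the combination and tunes a free parameter. Our proof has none of these three steps. What remains of the representation is its dual statement for one linear functional, the elementary Lemma~\ref{lem:select}.

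Working in the singular vectors of the error is an idea of Oymak, Mohan, Fazel, and Hassibi \cite{OMFH}. The cone inequality of Lemma~\ref{lem:cone} is also known; for the nuclear norm it is usually deduced from Mirsky's singular value inequality \cite{Mirsky,OMFH}. We prove it directly with Householder reflections \cite{Householder} and a second use of Lemma~\ref{lem:select}.

The lower bound in \cite{BR} combines three Varshamov--Gilbert packings with a Fano-type inequality. Replacing packings by small-ball probabilities is an established method \cite{DW}, and so is its chi-squared form \cite{CGZ}, of which our Cauchy--Schwarz step is an instance. Placing one spike in each of several blocks is a standard construction in sparse estimation \cite{Johnstone}.

\section{Main Results}

\subsection{Two-stage estimator}

The estimator of \cite{BR} depends on two constants $c_1,c_2>0$.
\begin{enumerate}
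\item Low-rank stage:
\begin{equation}\label{eq:stage1}
\widehat{\mb B}\in\argmin_{\mb B}\Bigl\{\norm{\mb B}_*\;:\;\norm{\mc W(\mb B)-\mb y}_2\le\sigma\sqrt{n+c_1R}\Bigr\}.
\end{equation}
\item Sparse stage:
\begin{equation}\label{eq:stage2}
\widehat{\mb X}\in\argmin_{\mb X}\Bigl\{\norm{\mb X}_{1,2}\;:\;\norm{\PS\mb X-\widehat{\mb B}}_F\le c_2\sigma\sqrt R\Bigr\}.
\end{equation}
\end{enumerate}

\subsection{The minimax upper bound}

For $0\le\delta<1/\sqrt2$ put
\[
\kappa(\delta)=\frac{\sqrt{2(1+\delta)}}{1-\sqrt2\,\delta}.
\]
The following is \cite[Theorem 1]{BR} with all constants made explicit.

\begin{thm}[minimax upper bound]\label{thm:upper}
Let $\mc A$ be nested, with $n\le c_0R$. Assume that $\delta_{\mc W}=\delta_{\bullet,2r}(\mc W)$ and $\delta_{\varPsi}=\delta_{2k,\bullet}(\PS)$ are less than $1/\sqrt2$. Take any $c_1>0$ and any $c_2\ge2\kappa(\delta_{\mc W})\sqrt{c_0+c_1}$. With probability at least
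\[
1-\exp\Bigl(-\frac{c_1^2R}{4(c_0+c_1)}\Bigr),
\]
the following holds simultaneously for all $\mb X^\star\in\mbb X_{k,r}$: the programs \eqref{eq:stage1} and \eqref{eq:stage2} are feasible, and every choice of minimizers satisfies
\[
\norm{\widehat{\mb X}-\mb X^\star}_F\le2\kappa(\delta_{\varPsi})\,c_2\,\sigma\sqrt{r\,(m\vee p_2)}.
\]
\end{thm}

The proof is in Appendix~\ref{app:upper}. The Gaussian case \cite[Corollary 1]{BR} follows from the theorem in the same way as in that paper.

\begin{cor}
Let $p_1\ge4k$, $m=\lceil C_1k\log\frac{p_1}{k}\rceil$, and $n=\lceil C_2R\rceil$, where $C_1$ and $C_2$ are large absolute constants. Let $\PS$ and the matrix representing $\mc W$ have independent $\mathsf N(0,\frac1m)$ and $\mathsf N(0,\frac1n)$ entries, respectively. For suitable absolute constants $c_1$, $c_2$, and $C$, with high probability
\[
\norm{\widehat{\mb X}-\mb X^\star}_F\le C\sigma\sqrt{r\Bigl(k\log\frac{p_1}{k}\vee p_2\Bigr)}\qquad\text{for all }\mb X^\star\in\mbb X_{k,r}.
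\]
\end{cor}

\begin{proof}
Except with probability exponentially small in $m$, the matrix $\PS$ satisfies \eqref{eq:rip} with $\delta=\frac12$ on $2k$-sparse vectors \cite[Theorem 5.2]{BDDW}. Summing over columns gives $\delta_{2k,\bullet}(\PS)\le\frac12$. Except with probability exponentially small in $n$, we have $\delta_{\bullet,2r}(\mc W)\le\frac12$ \cite[Theorem 2.3]{CP}. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\paragraph{Comparison with the original hypotheses:}
The theorem in \cite{BR} asks for sufficiently small isometry constants. Its proof uses $\delta_{\bullet,4r}(\mc W)<(\sqrt2-1)/2$ and, through \cite{EM}, $\delta_{2k,\bullet}(\PS)<\sqrt2-1$. These conditions imply ours. The assumption $n=\mathsf O(R)$ is the same in both statements, and it is the reason that no bound on $\mc W^*(\mb z)$ is needed. Finally, our conclusion holds for every $\mb z$ with $\norm{\mb z}_2^2\le\sigma^2(n+c_1R)$. This event contains the one used in \cite{BR}, so nothing is lost in the probability.

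\subsection{The minimax lower bound}

The next statement is \cite[Theorem 2]{BR} with an explicit constant. It is proved in Appendix~\ref{app:lower}, independently of Theorem~\ref{thm:upper}.

\begin{thm}[minimax lower bound]\label{thm:lower}
For every linear operator $\mc A$ satisfying \eqref{eq:bounded},
\[
\inf_{\widehat{\mb X}}\sup_{\mb X^\star\in\mbb X_{k,r}}\Prob\left(\norm{\widehat{\mb X}-\mb X^\star}_F\ge\frac{\sigma}{32}\sqrt{\frac{k\log\frac{p_1}{k}+r(k\vee p_2)}{\gamma_{k,r}}}\right)\ge1-2^{-5/4}>\frac12,
\]
where the infimum runs over all estimators based on \eqref{eq:model}.
\end{thm}

\appendix

\section{Auxiliary tools}

We use two standard facts and include their proofs. The first says that a budget of $s$ is best spent on the $s$ largest gains.

\begin{lem}[greedy selection]\label{lem:select}
Let $s\ge1$ be an integer, let $(g_i)$ be finitely many real numbers, and let $t_i\in[0,1]$ satisfy $\sum_it_i\le s$. Then $\sum_it_ig_i\le\sum_{i\in J}g_i$ for some set $J$ of at most $s$ indices.
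\end{lem}

\begin{proof}
If at most $s$ of the $g_i$ are positive, let $J$ index those. Otherwise let $J$ index the $s$ largest, and put $\theta=\min_{i\in J}g_i>0$. Then
\[
\sum_it_ig_i\le s\theta+\sum_it_i(g_i-\theta)\le s\theta+\sum_{i\in J}(g_i-\theta)=\sum_{i\in J}g_i.\qedhere
\]
\end{proof}

The second is the Chernoff bound for a chi-squared variable. For $\nu>0$ and $\lambda=\frac{\nu}{2(n+\nu)}$, Markov's inequality and $-\frac12\log(1-2\lambda)\le\lambda+\frac{\lambda^2}{1-2\lambda}$ give
\begin{equation}\label{eq:chi}
\Prob\bigl(\norm{\mb z}_2^2>\sigma^2(n+\nu)\bigr)\le(1-2\lambda)^{-n/2}e^{-\lambda(n+\nu)}\le\exp\Bigl(-\frac{\nu^2}{4(n+\nu)}\Bigr).
\end{equation}

\section{Proofs}

\subsection{Proof of the minimax upper bound}\label{app:upper}

We treat the two stages together. In the \emph{low-rank case}, the \emph{order} of a matrix is its rank and $\norm{\cdot}_\diamond=\norm{\cdot}_*$. In the \emph{sparse case}, the order is the number of nonzero rows and $\norm{\cdot}_\diamond=\norm{\cdot}_{1,2}$. Given $\mb H\ne\mb 0$, write
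\begin{equation}\label{eq:expand}
\mb H=\sum_{i=1}^Nh_i\mb E_i,\qquad h_1\ge\dots\ge h_N>0.
\end{equation}
In the low-rank case this is the singular value decomposition. In the sparse case each $h_i\mb E_i$ retains one nonzero row of $\mb H$, and $h_i$ is the norm of that row. In both cases the $\mb E_i$ are orthonormal, and a linear combination of $j$ of them has order at most $j$.

\begin{lem}[cone inequality]\label{lem:cone}
If $\mb M$ has order at most $s$ and $\norm{\mb M+\mb H}_\diamond\le\norm{\mb M}_\diamond$, then the coefficients in \eqref{eq:expand} satisfy $\sum_{i>s}h_i\le\sum_{i\le s}h_i$.
\end{lem}

\begin{proof}
It suffices to find $t_i\in[0,1]$ such that
\begin{equation}\label{eq:weights}
\sum_it_i\le s\qquad\text{and}\qquad\sum_i(1-2t_i)h_i\le\norm{\mb M+\mb H}_\diamond-\norm{\mb M}_\diamond,
\end{equation}
for then $\sum_ih_i\le2\sum_it_ih_i\le2\sum_{i\le s}h_i$ by Lemma~\ref{lem:select}.

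In the sparse case, let $t_i=1$ if $\mb M$ is nonzero in the row occupied by $\mb E_i$, and $t_i=0$ otherwise. The triangle inequality in each row gives \eqref{eq:weights}.

In the low-rank case, pad with zeros and change orthonormal bases, so that the matrices are $p\times p$ and $\mb H=\operatorname{diag}(h_1,\dots,h_N,0,\dots,0)$. Let $\mb M=\sum_j\mu_j\mb u_j\mb v_j^{\mathsf T}$ be a singular value decomposition with at most $s$ terms. Some product $\mb Q$ of at most $s$ reflections maps every $\mb v_j$ to $\mb u_j$. Indeed, at step $j$, if the current image $\mb w$ of $\mb v_j$ differs from $\mb u_j$, reflect in $(\mb w-\mb u_j)^\perp$; this sends $\mb w$ to $\mb u_j$ and fixes $\mb u_1,\dots,\mb u_{j-1}$. Thus $\ip{\mb Q}{\mb M}=\norm{\mb M}_*$, while $\ip{\mb Q}{\mb M+\mb H}\le\norm{\mb M+\mb H}_*$ because $\mb Q$ is orthogonal. Subtracting,
\[
\sum_iQ_{ii}h_i\le\norm{\mb M+\mb H}_*-\norm{\mb M}_*.
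\]
Since $\mb Q$ is the identity on a subspace of codimension at most $s$, its trace is at least $p-2s$. Hence the numbers $t_i=(1-Q_{ii})/2\in[0,1]$ satisfy \eqref{eq:weights}.
\end{proof}

The next lemma is the main step.

\begin{lem}[stability]\label{lem:stable}
Let the linear map $\mc L$ satisfy \eqref{eq:rip} with $\delta<1/\sqrt2$ on matrices of order at most $2s$. If $\mb M$ has order at most $s$ and $\norm{\mb M+\mb H}_\diamond\le\norm{\mb M}_\diamond$, then
\[
\norm{\mb H}_F\le\kappa(\delta)\norm{\mc L(\mb H)}_F.
\]
\end{lem}

\begin{proof}
We may assume $\mb H\ne\mb 0$. Put $\mb U=\sum_{i\le s}h_i\mb E_i$ and $a=\norm{\mb U}_F/\sqrt s$. The ordering of the $h_i$, Lemma~\ref{lem:cone}, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:tail}
h_i\le a\quad(i>s),\qquad\sum_{i>s}h_i\le sa.
\end{equation}
So Lemma~\ref{lem:select} applies to $t_i=h_i/a$ and $g_i=-\ip{\mc L(\mb U)}{\mc L(\mb E_i)}$, $i>s$. It yields a set $J$ of at most $s$ indices $i>s$ such that
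\[
\ip{\mc L(\mb U)}{\mc L(\mb H)}\ge\ip{\mc L(\mb U)}{\mc L(\mb V)},\qquad\text{where}\quad\mb V=\mb U+a\sum_{i\in J}\mb E_i.
\]
We have $\ip{\mb U}{\mb V}=\norm{\mb U}_F^2$. By $|J|\le s$ and \eqref{eq:tail}, both $\norm{\mb V}_F^2$ and $\norm{\mb H}_F^2$ are at most $\norm{\mb U}_F^2+sa^2=2\norm{\mb U}_F^2$.

The matrices $\mb U$ and $\mb V$ lie in a common subspace spanned by at most $2s$ of the $\mb E_i$. On that subspace, \eqref{eq:rip} says that the symmetric bilinear form $\ip{\mc L(\cdot)}{\mc L(\cdot)}-\ip{\cdot}{\cdot}$ has norm at most $\delta$. Therefore
\begin{equation}\label{eq:chain}
\begin{aligned}
\sqrt{1+\delta}\,\norm{\mb U}_F\norm{\mc L(\mb H)}_F
&\ge\ip{\mc L(\mb U)}{\mc L(\mb H)}\ge\ip{\mc L(\mb U)}{\mc L(\mb V)}\\
&\ge\ip{\mb U}{\mb V}-\delta\norm{\mb U}_F\norm{\mb V}_F\ge(1-\sqrt2\,\delta)\norm{\mb U}_F^2.
\end{aligned}
\end{equation}
Divide by $\norm{\mb U}_F$ and use $\norm{\mb H}_F\le\sqrt2\,\norm{\mb U}_F$.
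\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:chi} with $\nu=c_1R$ and $n\le c_0R$, the event $\norm{\mb z}_2\le\sigma\sqrt{n+c_1R}$ has at least the stated probability. It does not involve the target. Assume that it occurs, and take any $\mb X^\star\in\mbb X_{k,r}$.

The matrix $\mb B^\star=\PS\mb X^\star$ has rank at most $r$ and is feasible for \eqref{eq:stage1}. Hence $\norm{\widehat{\mb B}}_*\le\norm{\mb B^\star}_*$, and the triangle inequality gives $\norm{\mc W(\widehat{\mb B}-\mb B^\star)}_2\le2\sigma\sqrt{n+c_1R}$. By the low-rank case of Lemma~\ref{lem:stable} with $s=r$,
\[
\norm{\widehat{\mb B}-\PS\mb X^\star}_F\le2\kappa(\delta_{\mc W})\,\sigma\sqrt{(c_0+c_1)R}\le c_2\sigma\sqrt R.
\]
Thus $\mb X^\star$ is feasible for \eqref{eq:stage2}. As before, $\norm{\widehat{\mb X}}_{1,2}\le\norm{\mb X^\star}_{1,2}$ and $\norm{\PS(\widehat{\mb X}-\mb X^\star)}_F\le2c_2\sigma\sqrt R$. By the sparse case of Lemma~\ref{lem:stable} with $s=k$,
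\[
\norm{\widehat{\mb X}-\mb X^\star}_F\le2\kappa(\delta_{\varPsi})\,c_2\,\sigma\sqrt R.\qedhere
\]
\end{proof}

\subsection{Proof of the minimax lower bound}\label{app:lower}

We use a family of targets in which no matrix is close to more than a small fraction of the members. An estimator that is given pure noise must then be unlikely to land near some particular member. If that member is small, the same remains true when it is the actual target. Write $\Prob_{\mb X}=\mathsf N(\mc A(\mb X),\sigma^2\mb I_n)$ and $\gamma=\gamma_{k,r}$.

\begin{lem}\label{lem:groups}
Fix $d\ge1$ disjoint groups of positions in a $p_1\times p_2$ array, each of size $\ell\ge1$. Let $\mbb G$ consist of the matrices that vanish outside the groups and have exactly one nonzero entry in each group, with value in $\{\pm1,\pm2,\pm3,\pm4\}$. If $\mbb G\subseteq\mbb X_{k,r}$, then for every estimator $\widehat{\mb X}$ there is $\mb X^\star\in\mbb X_{k,r}$ such that
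\[
\Prob_{\mb X^\star}\bigl(\norm{\widehat{\mb X}-\mb X^\star}_F<\tau\bigr)\le2^{-5/4},\qquad\text{where}\quad\tau=\frac{\sigma}{16}\sqrt{\frac{d\log(2\ell)}{\gamma}}.
\]
\end{lem}

\begin{proof}
Define $b>0$ by $b^2=\sigma^2\log(2\ell)/(32\gamma)$, so that $\tau^2=b^2d/8$. For $\mb G\in\mbb G$ let
\[
S_{\mb G}=\bigl\{\mb y:\norm{\widehat{\mb X}(\mb y)-b\mb G}_F<\tau\bigr\}.
\]
Fix $\mb y$, and round each entry of $\widehat{\mb X}(\mb y)/b$ to a nearest integer. Every entry at which the rounded matrix differs from $\mb G$ contributes at least $b^2/4$ to $\norm{\widehat{\mb X}(\mb y)-b\mb G}_F^2$. So if $\mb y\in S_{\mb G}$, then $\mb G$ agrees with the rounded matrix on more than $d/2$ groups, hence on at least $(d+1)/2$.

A uniformly random $\mb G\in\mbb G$ takes one of $8\ell$ equally likely patterns on each group, independently. There are at most $2^{d-1}$ sets of more than $d/2$ groups. By the union bound, the fraction of $\mb G$ with $\mb y\in S_{\mb G}$ is at most
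\[
\beta=2^{d-1}(8\ell)^{-(d+1)/2}=\tfrac14(2\ell)^{-(d+1)/2}.
\]
Averaging over $\mb y\sim\Prob_{\mb 0}$, we find $\mb G\in\mbb G$ with $\Prob_{\mb 0}(S_{\mb G})\le\beta$.

Take $\mb X^\star=b\mb G$. Under $\Prob_{\mb 0}$, the Gaussian likelihood ratio $\mathrm d\Prob_{\mb X^\star}/\mathrm d\Prob_{\mb 0}$ has second moment
\[
\exp\bigl(\norm{\mc A(\mb X^\star)}_2^2/\sigma^2\bigr)\le\exp\bigl(16\gamma b^2d/\sigma^2\bigr)=(2\ell)^{d/2},
\]
where we used \eqref{eq:bounded} and $\norm{\mb G}_F^2\le16d$. The Cauchy--Schwarz inequality now gives
\[
\Prob_{\mb X^\star}(S_{\mb G})^2\le(2\ell)^{d/2}\beta=\tfrac14(2\ell)^{-1/2}\le2^{-5/2}.
\]
For a randomized estimator, append its random seed to $\mb y$; the likelihood ratio does not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Each of the following choices of groups has $\mbb G\subseteq\mbb X_{k,r}$:
\begin{enumerate}
\item the single entries of the first $r$ rows, with $d=rp_2$ and $\ell=1$;
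\item the single entries of the upper left $k\times r$ block, with $d=rk$ and $\ell=1$;
\item $d=k$ disjoint groups of size $\ell=\lfloor p_1/k\rfloor$ in the first column, for which $2\ell\ge p_1/k$.
\end{enumerate}
For the best of the three,
\[
d\log(2\ell)\ge\max\Bigl\{r(k\vee p_2)\log2,\ k\log\frac{p_1}{k}\Bigr\}\ge\frac14\Bigl(k\log\frac{p_1}{k}+r(k\vee p_2)\Bigr).
\]
Lemma~\ref{lem:groups} applied to that choice proves the theorem.
\end{proof}

\end{document}
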